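\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defns}[theorem]{Definitions}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\hB}{\widehat{B}}

\begin{document}

\title{Funnel Sections of Hamiltonian and Nearly Lipschitz Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of a continuous differential equation which leave a given
point fill out, at a later time, a continuum called a funnel section.
We study Pugh's problem of realizing locally connected continua in this
way when the equation is required to be conservative. We show that every
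locally connected continuum in $\R^{2m}$ is a funnel section of a
Hamiltonian vector field if $m\ge2$; that this is false for $m=1$, where
the generic Jordan curve is not realized; and that the spiral
$r=\theta^{-a}$ is realized exactly when $a>1$. The positive result
also holds for divergence free fields in all dimensions $n\ge 4$. The
planar obstruction is due to conservation of area alone: without it,
every locally connected continuum, in every dimension, is realized by a
field with any prescribed modulus of continuity which fails Osgood's
condition.
\end{abstract}

\maketitle

\section{Introduction}

When the right hand side of an ordinary differential equation is only
continuous, an initial value problem has solutions but may have many of
them. Together they form the {\em funnel} of the initial point.
Kneser~\cite{kneser} proved that the cross-sections of a funnel are
compact and connected, and Aronszajn~\cite{aronszajn} that the space of
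solutions is a decreasing intersection of absolute retracts. The converse
problem is to decide which continua arise as cross-sections.

By a {\em field} on $\R^n$ we mean a continuous, compactly supported map
$f\colon[0,1]\times\R^n\to\R^n$. Given $p\in\R^n$, let $\cS(f,p)$ be the
set of solutions $x\colon[0,1]\to\R^n$ of $\dot x=f(t,x)$ with $x(0)=p$.
The {\em funnel section} of $f$ at $p$ is
\[
F(f,p)=\{x(1)\,:\,x\in\cS(f,p)\}.
\]
The systematic study of these sets is due to Pugh~\cite{pugh}. He showed
that some continua, such as a circle together with a spiral converging to
it, are not funnel sections, and that compact connected polyhedra are.
Between these lie the {\em Peano continua}, that is, the locally connected
ones. Pugh and Wu~\cite{pughwu} realized, by planar fields, the Jordan
curves which satisfy a pierceability condition. They showed that this
condition is not generic for a suitable complete metric on Jordan curves,
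and recorded as open the question of whether every Jordan curve is a
planar funnel section.

Many differential equations come with more structure than continuity, and
there are three natural questions about its effect on Pugh's problem.

\medskip

\noindent\textbf{I. Conservation.} Is every Peano continuum a funnel
section of a Hamiltonian, or of a divergence free, field?

\medskip

\noindent\textbf{II. Prevalence.} If not, how common are the exceptions?

\medskip

\noindent\textbf{III. Regularity.} Does a modulus of continuity which is
too weak to give uniqueness restrict the shape of the funnel?

\medskip

For Hamiltonian fields we answer the first question in every dimension.
The answer depends on the number of degrees of freedom. We now state the
results, and indicate the earlier ideas on which their proofs draw.

\subsection*{Question I. Conservation}
There are two cases (see Theorems~\ref{thm:high} and~\ref{thm:spiral}).

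\medskip

\begin{description}
\item[Two or more degrees of freedom] If $m\ge2$, every Peano continuum in
$\R^{2m}$ is a funnel section of a Hamiltonian field on $\R^{2m}$.
\item[One degree of freedom] There are arcs and Jordan curves in $\R^2$
which are not funnel sections of any Hamiltonian field on $\R^2$. The arc
\[
S_a=\{\theta^{-a}e^{i\theta}\,:\,\theta\ge1\}\cup\{0\}\qquad(a>0)
\]
is a Hamiltonian funnel section if and only if $a>1$.
\end{description}

\medskip

The positive statement also holds for divergence free fields on $\R^n$ for
every $n\ge4$. In the plane, divergence free and Hamiltonian fields are the
same. We do not settle the case of divergence free fields on~$\R^3$.

To prove the positive statement we create an arc from a point, and then
carry it onto a parameterization of the continuum by a sequence of smooth
flows of finite total length. That curves can be moved flexibly by
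$C^0$-small Hamiltonian isotopies is known from the quantitative
$h$-principles of Buhovsky and Opshtein~\cite{BO} and of Buhovsky,
Humili\`ere and Seyfaddini~\cite{BHS}. We need to bound the velocity, and
not just the displacement. This is done with an explicit corrugation, in
the manner of Nash~\cite{nash} and Gromov~\cite{gromov}.

\subsection*{Question II. Prevalence}
In the plane the exceptions are typical. The Jordan curves which are not
Hamiltonian funnel sections contain a dense $G_\delta$ subset of the space
of embeddings of the circle (Theorem~\ref{thm:generic}).

Both negative results come from an inequality which bounds the winding of
a funnel section about the points of its complement
(Theorem~\ref{thm:winding}). Averaged winding was used by Gambaudo and
Lagrange~\cite{GL} to bound the length of area preserving isotopies from
below. The contrast between two and higher dimensions for such lengths goes
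back to Shnirelman~\cite{shnirelman} and to Eliashberg and
Ratiu~\cite{ER}.

\subsection*{Question III. Regularity}
Osgood's theorem~\cite{osgood} says that a field with modulus of continuity
$\omega$ has unique solutions if $\int_0^1 dr/\omega(r)=\infty$. We show
that if the integral is finite then every Peano continuum in $\R^n$, for
every $n\ge1$, is a funnel section of a field on $\R^n$ whose modulus is a
multiple of~$\omega$ (Theorem~\ref{thm:modulus}). In particular the
question of Pugh and Wu has an affirmative answer, even among fields which
are H\"older continuous with every exponent less than one. The construction
has something in common with Whitney's function which is not constant on an
arc of critical points~\cite{whitney}: all of the motion along the
continuum takes place during a null set of times.

For planar Hamiltonian fields, on the other hand, the modulus does matter
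(Remark~\ref{rmk:holder}).

\subsection*{Outline of the paper}
Section~\ref{sec:prelims} fixes notation and explains how smooth flows are
assembled into a continuous field. In Section~\ref{sec:transport} we
estimate the length of a conservative flow which moves an arc in a
prescribed way, and in Section~\ref{sec:high} we deduce the realization
theorem for conservative fields. The planar Hamiltonian case is treated in
Section~\ref{sec:plane}, and fields with a prescribed modulus in
Section~\ref{sec:modulus}. Section~\ref{sec:questions} lists some problems
which remain.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Fields and funnels}
A {\em modulus} is a continuous, concave, non-decreasing function
$\omega\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at~$0$. By
concavity, $\omega(r)/r$ is non-increasing. A field $f$ {\em has modulus}
$\omega$ if $|f(t,x)-f(t,y)|\le\omega(|x-y|)$ for all $t$, $x$ and~$y$. Every
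field has some modulus, since it is bounded and uniformly continuous.

We identify $\R^{2m}$ with $\C^m$, write $J$ for multiplication by $i$, and
use the symplectic form $\langle J\,\cdot\,,\cdot\,\rangle$. A field is
{\em Hamiltonian} if it is equal to $-J\nabla H_t$ for a compactly
supported function $H$ which is $C^1$ in the space variables. Thus
$\dot x=\partial_yH$ and $\dot y=-\partial_xH$ for each pair $(x,y)$ of
conjugate coordinates. A field is {\em divergence free} if each
$f(t,\cdot)$ has zero divergence as a distribution.

By the Hahn--Mazurkiewicz theorem, the Peano continua in $\R^n$ are exactly
the images of continuous paths $\gamma\colon[0,1]\to\R^n$. We will also use
the following result, in which $\cS(f,p)$ has the uniform topology.

\begin{theorem}[Aronszajn~\cite{aronszajn}]
\label{thm:aronszajn}
$\cS(f,p)$ is homeomorphic to the intersection of a decreasing sequence of
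compact absolute retracts. In particular it is compact and connected, and
every continuous map from it to a circle lifts to the universal cover of
the circle.
\end{theorem}

Balls are closed, and $2B$ is the ball with the same center as $B$ and
twice the radius. We fix a smooth function $\beta\colon\R\to[0,1]$ which
is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The letter $C$ denotes
constants which depend only on the dimension.

\subsection{Moves}

\begin{defns}[Move; length; $\omega$-length]
A {\em move} is a $C^\infty$ field $u$. We often refer to it by its time
one map. Its {\em length} and its {\em $\omega$-length} are
\[
\int_0^1\|u_t\|_\infty\,dt\quad\text{and}\quad\int_0^1\|u_t\|_\omega\,dt,
\qquad\text{where }\ \|v\|_\omega=\sup_{x\ne y}\frac{|v(x)-v(y)|}{\omega(|x-y|)}.
\]
\end{defns}

If $v$ is $L$-Lipschitz and is supported in a ball of radius $\rho$, then
$|v(x)-v(y)|\le L\min(|x-y|,2\rho)$, and so
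\begin{equation}
\label{eq:norms}
\|v\|_\omega\le \frac{2L\rho}{\omega(\rho)},\qquad\text{while}\qquad
\|v\|_\infty\le\omega(\rho)\,\|v\|_\omega .
\end{equation}
In particular both integrands in the definition are continuous in~$t$.
Lengths add when moves are composed, and are unchanged when a move is
reversed.

\begin{lemma}
\label{lem:run}
A move of length (respectively $\omega$-length) less than $c$ can be
reparameterized so as to take place during any given time interval of
length $\tau$, by a smooth field which vanishes near the ends of the
interval and satisfies $\|u_t\|_\infty\le2c/\tau$ (respectively
$\|u_t\|_\omega\le 2c/\tau$) for all~$t$.
\end{lemma}

\begin{proof}
Choose a smooth positive function $\nu(t)\ge\|u_t\|$ with integral $c$, and
use $\int_0^t\nu$ as the new time. The move then lasts for time $c$ and has
norm at most~$1$. Now compose with a smooth non-decreasing surjection from
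the given interval to $[0,c]$ which is constant near the ends and has
derivative at most $2c/\tau$.
\end{proof}

\section{Conservative transport of arcs}
\label{sec:transport}

Throughout this section $c_t\colon[0,1]\to\R^n$, $t\in[0,1]$, is a smooth
family of smooth embeddings with
\[
|\partial_tc_t|<\veps .
\]
Derivatives along the arc are denoted by primes. We extend the family, with
the same properties, to a compact interval $I$ containing $[0,1]$ in its
interior. Let $b\colon I\to[0,1]$ be a smooth function which is $1$ near
$[0,1]$ and $0$ near the ends of~$I$. The moves constructed below are
supported within distance~$1$ of the arcs $c_t([0,1])$. Constants implicit
in the notation $O(\cdot)$, unlike the constants $C$, may depend on the
family.

\subsection{Divergence free fields}

\begin{lemma}
\label{lem:divfree}
If $n\ge3$, there is a divergence free move $\varphi$ of length at most
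$C\veps$ with $\varphi\circ c_0=c_1$.
\end{lemma}

\begin{proof}
Write the points of a thin tube about $c_t(I)$ as $c_t(s)+z$ with
$z\perp c_t'(s)$, so that $s$ and $z$ are smooth functions on the tube.
Split $v=\partial_tc_t(s)$ into its components $v^\parallel$ and $v^\perp$
parallel and normal to $c_t'(s)$. With the notation
$(w\wedge z)_{ij}=w_iz_j-w_jz_i$, set
\[
A=\frac{v^\parallel\wedge z}{n-1}+\frac{v^\perp\wedge z}{n-2},\qquad
\chi=b(s)\,\beta(|z|/r),\qquad u_i=\sum_j\partial_j(\chi A_{ij}),
\]
where $r>0$ is small. Since $A$ is skew, $u$ is divergence free.

On the arc we have $z=0$, and the derivative of $z$ is the orthogonal
projection $P$ onto the normal space. Hence for any vector field $w$,
\[
\sum_j\partial_j(w\wedge z)_{ij}=(n-1)w_i-(Pw)_i
\]
on the arc. It follows that $u=v$ on $c_t([0,1])$, so that the flow of $u$
carries $c_0(s)$ to $c_t(s)$. On the support of $\chi$ we have
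$|A|\le C\veps r$, $|DA|\le C\veps+O(r)$ and $|\nabla\chi|\le C/r+O(1)$.
Therefore $|u|\le C\veps$ if $r$ is small enough.
\end{proof}

\subsection{Hamiltonian fields}
The Hamiltonian case is harder. If a Hamiltonian $H$ moves the arc exactly,
then the derivative of $H$ along the arc is prescribed by the symplectic
area which the arc sweeps out. Two strands which pass close to each other
may then be forced to have quite different values of $H$, making $\nabla H$
large between them. With a second degree of freedom we can corrugate the
arc, so that the area is absorbed by a very small motion of the
corrugations.

\begin{lemma}
\label{lem:ham}
Let $n=2m$.
\begin{enumerate}[a)]
\item There is a Hamiltonian move $\varphi$ with $\varphi\circ c_0=c_1$.
\item If $\partial_tc_t$ is parallel to $c_t'$ on $[0,1]$ for all $t$, then
$\varphi$ can be chosen to have length at most $C\veps$.
\item If $m\ge2$, then for every $\delta>0$ there is a Hamiltonian move
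$\varphi$ of length at most $C\veps$ with $|\varphi\circ c_0-c_1|<\delta$
on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in symplectic coordinates which travel with the arc.

\medskip
\noindent\textbf{Step 1: Moving coordinates.}

Use coordinates $(x,y,\xi,\eta)\in\R\times\R\times\R^{m-1}\times\R^{m-1}$,
with conjugate pairs $(x,y)$ and $(\xi_j,\eta_j)$. Write $\nu=(y,\xi,\eta)$,
and call $\{x\in I,\ \nu=0\}$ the {\em axis}. Since $[0,1]\times I$ is
contractible, the complex orthogonal complement of $c_t'(x)$ has a unitary
frame $e_1,\dots,e_{m-1}$ depending smoothly on $(t,x)$. The map
\[
E^0_t(x,\nu)=c_t(x)+y\,\frac{Jc_t'(x)}{|c_t'(x)|^2}
+\sum_j(\xi_je_j+\eta_jJe_j)
\]
embeds a neighborhood of the axis, and its derivative is symplectic at
points of the axis. The difference between the pulled back and the standard
symplectic forms is therefore $O(|\nu|)$, and radial integration in $\nu$
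gives it a primitive which is $O(|\nu|^2)$. Moser's argument
(see~\cite[Section~3.2]{MS}), applied with this primitive, corrects $E_t^0$
to a smooth family of symplectic embeddings $E_t$ of a convex neighborhood
$U$ of the axis, which agree with $E^0_t$ to first order along the axis.

The vector field $\partial_tE_t\circ E_t^{-1}$ on the contractible set
$E_t(U)$ is symplectic, and so has a Hamiltonian $K_t\circ E_t^{-1}$, with
$K$ smooth on $[0,1]\times U$. By the chain rule:

\medskip
\noindent $(*)$ \ {\em If $H_t\circ E_t=K_t+R_t$ on an open set, and $w(t)$
is a trajectory of the Hamiltonian $R$ in that set, then $E_t(w(t))$ is a
trajectory of~$H$.}
\medskip

For a function $Q$ on $U$, we write $\nabla Q$ for the Euclidean gradient of
$Q\circ E_t^{-1}$. Put
\[
h(t,x)=K_t(x,0)\qquad\text{and}\qquad a=\partial_xh .
\]
On the axis we have $|\nabla K|=|\partial_tc_t|<\veps$ and
$a=\langle J\partial_tc_t,c_t'\rangle$. Also $|\nabla x|=1/|c_t'|$ there,
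since $DE_t$ sends the coordinate vectors to orthogonal vectors. Hence
\begin{equation}
\label{eq:axis}
|\nabla K|<\veps\qquad\text{and}\qquad|\nabla h|=|a|\,|\nabla x|<\veps
\end{equation}
on the axis, and so on all of $U$ after shrinking it.

\medskip
\noindent\textbf{Step 2: Cutting off.}

Let $d=(y^2/|c_t'(x)|^2+|\xi|^2+|\eta|^2)^{1/2}$ and
$\chi=b(x)\,\beta(d/r)$. Where $0<d\le2r$ we have $|\nabla d|\le1+O(r)$ and
$|K-h|\le(\veps+O(r))\,d$. Thus $|\nabla\chi|\le C/r+O(1)$, and
by~(\ref{eq:axis}) we can fix $r$ so small that $\chi$ is supported in $U$
and
\begin{equation}
\label{eq:cut}
|\nabla(\chi\,(K-h))|\le C\veps .
\end{equation}

The Hamiltonian defined by $H_t\circ E_t=\chi K$, and extended by zero,
carries $c_0(x)$ to $c_t(x)$ for $x\in[0,1]$, by~$(*)$ with $R=0$. This
proves~a). In case~b) we use $\chi\,(K-h)$ instead. Then $R=-h$ near
$[0,1]\times\{0\}$, and the points of this set are stationary for $R$
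because $a=0$ there. So~b) follows from~(\ref{eq:cut}).

\medskip
\noindent\textbf{Step 3: Corrugating the arc.}

Suppose now that $m\ge2$, and let $N$ be large. The time independent
Hamiltonian $P$ defined by
\[
P\circ E_0=\chi|_{t=0}\;N^{-3/2}\sin(N\eta_1)\cos(Nx)
\]
has gradient $O(N^{-1/2})$. Where $\eta_1=0$ and $\chi=1$, its equations of
motion are $\dot\xi_1=N^{-1/2}\cos Nx$, with all other coordinates
constant. Its time one map is therefore a move of length $O(N^{-1/2})$ which
sends $c_0(x)$ to $E_0(w_x)$ for each $x\in[0,1]$, where $w_x$ is the point
with first coordinate $x$, with
\begin{equation}
\label{eq:wiggle}
\sqrt N\,\xi_1=\cos Nx,
\end{equation}
and with all remaining coordinates zero.

\medskip
\noindent\textbf{Step 4: Transporting the corrugated arc.}

The function
\[
G(\theta,u)=\frac{2u\sin\theta-\frac14\sin2\theta}{u^2+\frac12}
\]
is bounded on $\R^2$, as are its first partial derivatives $G_\theta$ and
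$G_u$. Moreover
\begin{equation}
\label{eq:G}
G_\theta(\theta,\cos\theta)
=\frac{2\cos^2\theta-\frac12\cos2\theta}{\cos^2\theta+\frac12}=1 .
\end{equation}
Define $H$ by
\[
H_t\circ E_t=\chi\,(K+R),\qquad\text{where }\
R=-h(t,x)+\frac1N\,a(t,x)\,G(Nx,\sqrt N\xi_1).
\]
Its gradient is $\nabla(\chi(K-h))+\chi\,aG_\theta\nabla x+O(N^{-1/2})$. By
(\ref{eq:axis}) and~(\ref{eq:cut}), this has norm at most $C\veps$ when $N$
is large.

Since $R$ depends only on $t$, $x$ and $\xi_1$, the only coordinates which
vary along its trajectories are $y$ and $\eta_1$, and they satisfy
\[
\dot y=a\,(1-G_\theta)-N^{-1}(\partial_xa)\,G,\qquad
\dot\eta_1=-N^{-1/2}\,a\,G_u .
\]
Along the trajectory of $w_x$, equation~(\ref{eq:wiggle}) holds for all
time, so that $G_\theta=1$ by~(\ref{eq:G}). The trajectory therefore stays
within $O(N^{-1/2})$ of $(x,0)$, uniformly in $x\in[0,1]$. For large $N$ it
remains in the interior of the region where $\chi=1$, and by~$(*)$ the time
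one map of $H$ sends $E_0(w_x)$ to a point within $O(N^{-1/2})$ of
$c_1(x)$. The composition of the moves of Steps~3 and~4 thus satisfies~c)
when $N$ is large enough.
\end{proof}

\section{Funnel sections of conservative fields in dimension at least four}
\label{sec:high}

In this section {\em conservative} can be read throughout either as
Hamiltonian (when $n$ is even) or as divergence free. The first two lemmas
hold for all $n\ge2$, and will be used again in the plane.

\begin{lemma}
\label{lem:segment}
The segment $\Sigma=[0,\frac14]\times\{0\}\subset\R\times\R^{n-1}$ is a
funnel section of a conservative field.
\end{lemma}

\begin{proof}
Use coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$, with $x$ and $y$
conjugate. Let
\[
g=\sqrt x\;\beta(x)\,\beta\left(\frac{y^2+|z|^2}{x^2}\right)
\quad\text{if }x>0,\qquad g=0\quad\text{if }x\le0,
\]
and $H=yg$. Then $g$ is non-negative, compactly supported, and smooth away
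from the origin, and $H$ is $C^1$ with $\nabla H(0)=0$. Let $f$ be either
$-J\nabla H$ or the divergence free field $(\partial_yH,-\partial_xH,0)$.
In both cases $H$ is constant along solutions, and so vanishes along those
which start at the origin.

At every point where $H=0$ we have $f=(g,0,0)$. This is clear if $y=0$.
Otherwise $g=0$, and then $\nabla g=0$ as well, since $g$ has a minimum
there. A solution starting at the origin therefore has $y=z=0$ and
$\dot x=\sqrt x\,\beta(x)$. The possible values of $x(1)$ fill out
$[0,\frac14]$.
\end{proof}

\begin{lemma}
\label{lem:limit}
Let $c^0\colon[0,1]\to\Sigma$ be the linear parameterization. Let
$\varphi_0,\varphi_1,\dots$ be conservative moves, supported in a common
ball, whose lengths are $O(4^{-k})$. If the arcs
$c^{k+1}=\varphi_k\circ c^k$ converge to a path $\gamma$, then
$\gamma([0,1])$ is a funnel section of a conservative field.
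\end{lemma}

\begin{proof}
Run the field of Lemma~\ref{lem:segment} during $[0,\frac12]$, using the
time change $t\mapsto\sin\pi t$, so that it vanishes at $t=\frac12$. By
Lemma~\ref{lem:run} we can run $\varphi_k$ during
$[1-2^{-k-1},1-2^{-k-2}]$ with supremum norm $O(2^{-k})$. Setting
$f(1,\cdot)=0$ then gives a continuous conservative field~$f$.

The solutions which start at the origin are found at time $\frac12$ exactly
at the points $c^0(s)$. Since $f$ is smooth for $\frac12\le t<1$, and
bounded, each of them has a unique continuation to $[0,1]$. This
continuation passes through all of the points $c^k(s)$, and so ends at
$\gamma(s)$.
\end{proof}

\begin{theorem}
\label{thm:high}
Let $n\ge4$, and let $X\subset\R^n$ be a Peano continuum. Then $X$ is a
funnel section of a divergence free field on $\R^n$. If $n$ is even, the
field can be chosen to be Hamiltonian.
\end{theorem}

\begin{proof}
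Let $\gamma$ be a path with image $X$. We first show that if $c$ is a smooth
embedding of $[0,1]$ with $|c-\gamma|<\veps$, then there is a conservative
move $\varphi$ of length at most $C\veps$ with
$|\varphi\circ c-\gamma|<\veps/4$.

Let $\tilde c$ be a smooth approximation of $\gamma$, let $v\in\R^n$ be
small, and put
\[
c_t(s)=(1-t)\,c(s)+t\,(\tilde c(s)+sv).
\]
If the approximation is close enough and $v$ is small enough, then
$|\partial_tc_t|<\veps$ and $|c_1-\gamma|<\veps/8$. For a smooth path $q$,
let $\Delta q(s,s')=\int_0^1q'(s+\tau(s'-s))\,d\tau$ be its divided
difference, which is nowhere zero exactly when $q$ is a smooth embedding.
Now $\Delta c_0$ is nowhere zero, and for $t>0$ we have
$\Delta c_t(s,s')=0$ if and only if
\[
v=-\frac{1-t}{t}\,\Delta c(s,s')-\Delta\tilde c(s,s').
\]
The right hand side is a smooth function of three variables, so its image
has measure zero in $\R^n$. We can therefore choose $v$ so that every $c_t$
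is an embedding. Lemma~\ref{lem:divfree}, or Lemma~\ref{lem:ham}c) with
$\delta=\veps/8$, provides the required move.

Choose $\veps_0>\max|c^0-\gamma|$, and apply this repeatedly with
$\veps=4^{-k}\veps_0$. All of the moves obtained are supported within
distance $\veps_0+1$ of $X$, and the theorem follows from
Lemma~\ref{lem:limit}.
\end{proof}

\section{Funnel sections of Hamiltonian fields in the plane}
\label{sec:plane}

\subsection{The winding inequality}
Write $|E|$ for the area of a Borel set $E\subset\R^2=\C$. A continuous
field need not generate a flow. The following standard substitute, a
generalized flow in the sense of Brenier~\cite{brenier}, is enough for our
purposes.

\begin{lemma}
\label{lem:markers}
Let $f$ be a Hamiltonian field on $\R^2$, and $E$ be a bounded Borel set.
There is a measure $\mu$ on the space of solutions
$y\colon[0,1]\to\R^2$ of $\dot y=f(t,y)$ such that the distribution of
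$y(1)$ is area restricted to $E$, and the distribution of $y(t)$ is bounded
above by area for every~$t$.
\end{lemma}

\begin{proof}
Mollify $f$ in the space variables, to obtain fields $f^j\to f$ which have
area preserving flows. Let $\mu_j$ be the image of area on $E$ under the map
which sends a point to the trajectory of $f^j$ ending there. These measures
have the stated marginals, and are supported in a common compact set of
uniformly Lipschitz paths. Let $\mu$ be a weak limit of a subsequence. The
conditions on the marginals pass to the limit. Every path in the support of
$\mu$ is a uniform limit of trajectories of the $f^j$, and hence is a
solution.
\end{proof}

If $A$ is an oriented arc and $q\notin A$, let $W_A(q)$ denote the change in
a continuous branch of $\arg(z-q)$ as $z$ runs along~$A$.

\begin{theorem}
\label{thm:winding}
Let $f$ be a Hamiltonian field on $\R^2$ with modulus $\omega$, and suppose
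that $X=F(f,p)$ is an arc or a Jordan curve. Then for every arc
$A\subset X$, and every bounded Borel set $E\subset\R^2-X$ of area
$\pi R^2$,
\[
\int_E|W_A(q)|\,dq\ \le\ 8\pi\int_0^R\omega(r)\,dr .
\]
\end{theorem}

\begin{proof}
Write $\cS=\cS(f,p)$. If $X$ is an arc, let $\gamma\colon[0,1]\to X$ be a
homeomorphism. If it is a Jordan curve, let $\gamma\colon\R\to X$ be a
universal covering of period~$1$. In either case
Theorem~\ref{thm:aronszajn} gives a continuous function
$\sigma\colon\cS\to\R$ with $\gamma(\sigma(x))=x(1)$, whose image is a
compact interval mapped onto $X$ by~$\gamma$. Every arc in $X$ is, up to
orientation, a concatenation of at most two paths of the form
$\gamma|_{[\sigma(x),\sigma(x')]}$ with $x,x'\in\cS$. It is therefore enough
to prove the inequality for such a path $A$, with $4\pi$ in place of
$8\pi$. Fix $x$ and~$x'$.

\medskip
\noindent\textbf{Step 1: The winding of $A$ is produced by two solutions.}

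Let $y$ be a solution with $y(1)\notin X$. Then $y(t)\ne z(t)$ for all
$z\in\cS$ and all $t$. Otherwise we could follow $z$ up to time $t$ and $y$
afterwards, and obtain an element of $\cS$ ending at $y(1)$. Let
$\Theta_y(z)$ be the change in $\arg(z(t)-y(t))$ as $t$ runs over $[0,1]$.
This is a continuous function of $z\in\cS$.

Let $\vartheta(s)$ be a continuous branch of $\arg(\gamma(s)-y(1))$. Since
$z(0)=p$ for all $z\in\cS$, both $\arg(p-y(0))+\Theta_y(z)$ and
$\vartheta(\sigma(z))$ are continuous branches of $\arg(z(1)-y(1))$ on the
connected space $\cS$. They therefore differ by a constant, and
\begin{equation}
\label{eq:two}
W_A(y(1))=\Theta_y(x')-\Theta_y(x).
\end{equation}

\medskip
\noindent\textbf{Step 2: Averaging over $y$.}

Put $k(r)=\omega(r)/r$. The angular velocity of $x(t)-y(t)$ is at most
$|\dot x-\dot y|/|x-y|$, so
\[
|\Theta_y(x)|\le\int_0^1k(|x(t)-y(t)|)\,dt .
\]
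Let $\mu$ be given by Lemma~\ref{lem:markers}. For each $t$, the
distribution of $y(t)$ has mass $\pi R^2$ and is bounded above by area.
Since $k$ is non-increasing, $\int k(|x(t)-y(t)|)\,d\mu(y)$ is at most the
corresponding integral over the disk of radius $R$ about $x(t)$, which is
$2\pi\int_0^R\omega$. Hence
$\int|\Theta_y(x)|\,d\mu(y)\le2\pi\int_0^R\omega$. The same holds for $x'$,
and integrating the absolute value of~(\ref{eq:two}) completes the proof.
\end{proof}

\subsection{Spirals}

\begin{theorem}
\label{thm:spiral}
The arc $S_a$ is a funnel section of a Hamiltonian field on $\R^2$ if and
only if $a>1$.
\end{theorem}

\begin{proof}
Let $q\notin S_a$ have $|q|=\rho<1$, and orient $S_a$ inwards. On the part
of $S_a$ where $|z|\ge\rho$ we have $z-q=z(1-q/z)$, and on the rest we have
$z-q=-q(1-z/q)$. In each case the second factor has non-negative real part,
so its argument changes by at most $\pi$. Therefore
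\[
W_{S_a}(q)\ge\rho^{-1/a}-1-2\pi .
\]
Suppose that $S_a$ is a funnel section of a Hamiltonian field with modulus
$\omega$. Apply Theorem~\ref{thm:winding}, taking $E$ to be the disk of
radius $R<1$ about the origin with the null set $S_a$ removed. This gives
$\pi R^2(R^{-1/a}-1-2\pi)\le8\pi R\,\omega(R)$, and hence
\begin{equation}
\label{eq:spiral}
\omega(R)\ge\tfrac18R^{1-1/a}-R .
\end{equation}
Since $\omega(R)\to0$ as $R\to0$, we must have $a>1$.

Conversely, if $a>1$ then $S_a$ has finite length $L$. Let
$\zeta\colon[0,L]\to S_a$ be its parameterization by arc length, ending at
the origin, which is a smooth embedding on $[0,L)$. For $k\ge1$ put
$L_k=(1-4^{-k})L$ and $c^k(s)=\zeta(sL_k)$. Any two smooth arcs in the plane
are smoothly isotopic, so Lemma~\ref{lem:ham}a) provides a Hamiltonian move
taking $c^0$ to $c^1$. The family
\[
c_t(s)=\zeta\big(s(L_k+t(L_{k+1}-L_k))\big)
\]
joins $c^k$ to $c^{k+1}$, and its velocity is tangential and has norm less
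than $4^{-k}L$. By Lemma~\ref{lem:ham}b), there is a Hamiltonian move of
length $O(4^{-k})$ taking $c^k$ to $c^{k+1}$. Since $c^k(s)\to\zeta(sL)$,
the result follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{remark}
\label{rmk:holder}
The arcs $S_a$ are all equivalent under radial homeomorphisms of the plane,
so being a planar Hamiltonian funnel section is not a topological property.
It depends on the modulus too: by~(\ref{eq:spiral}), if $a>1$ then $S_a$ is
not a funnel section of any Hamiltonian field which is H\"older continuous
in the space variables with exponent greater than $1-1/a$.
\end{remark}

\subsection{Generic Jordan curves}
Let $\cJ$ be the set of continuous injections $S^1\to\R^2$ with the uniform
topology. It is a $G_\delta$ subset of a Banach space, and hence is a Baire
space.

\begin{theorem}
\label{thm:generic}
There is a dense $G_\delta$ subset of $\cJ$ consisting of maps whose images
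are not funnel sections of any Hamiltonian field on $\R^2$.
\end{theorem}

\begin{proof}
For each positive integer $M$, let $\cU_M$ be the set of $\gamma\in\cJ$ for
which there are a closed arc $I\subset S^1$ and a compact set $E$, disjoint
from $\gamma(S^1)$, with
\[
|E|\le\pi\qquad\text{and}\qquad\int_E|W_{\gamma(I)}(q)|\,dq>M .
\]
This set is open, since the same $I$ and $E$ serve for all nearby maps. By
Theorem~\ref{thm:winding}, no element of $\bigcap_M\cU_M$ parameterizes a
Hamiltonian funnel section. It remains to show that $\cU_M$ is dense.

Simple polygons are dense in $\cJ$. Given one, choose a disk of arbitrarily
small radius $r$ which meets it exactly in a diameter. In polar coordinates
about the center of the disk, apply the twist
\[
(\rho,\theta)\mapsto(\rho,\theta+2\pi N\beta(2\rho/r)),
\]
where $N$ is a large integer. This homeomorphism of the plane moves no point
by more than $2r$. Let $A$ be the image of one half of the diameter. As in
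the proof of Theorem~\ref{thm:spiral}, $|W_A|\ge2\pi(N-1)$ at all points
off the diameter with $\rho<r/2$. Take $E$ to be a fixed disk consisting of
such points. The twisted curve then belongs to $\cU_M$ when $N$ is large
enough.
\end{proof}

\section{Funnel sections of fields with a prescribed modulus}
\label{sec:modulus}

In this section the fields are not required to be conservative, and
$\omega$ is a modulus for which
\[
\Omega(r)=\int_0^r\frac{d\rho}{\omega(\rho)}
\]
is finite. Thus $\Omega(r)\to0$ as $r\to0$.

\subsection{Contractions}
What we gain by allowing compression is that a ball can be made as small as
we like, with a bound on the $\omega$-length which does not depend on how
small.

\begin{lemma}
\label{lem:squeeze}
Let $B$ be a ball of radius $r$, and let $\lambda\in(0,1)$. There is a move
supported in $2B$, of $\omega$-length at most $C\,\Omega(r)$, which acts on
$B$ as the homothety of ratio $\lambda$ about its center.
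\end{lemma}

\begin{proof}
Take the center to be the origin. For $0\le t\le\log(1/\lambda)$, put
$\rho_t=re^{-t}$ and $u_t(x)=-\beta(|x|/\rho_t)\,x$. The flow of $u$ is
$x\mapsto e^{-t}x$ on $B$. Each $u_t$ is $C$-Lipschitz and is supported in
the ball of radius $2\rho_t$, so $\|u_t\|_\omega\le C\rho_t/\omega(\rho_t)$
by~(\ref{eq:norms}). Since $\dot\rho_t=-\rho_t$, the integral of this bound
is at most $C\,\Omega(r)$. Rescaling time to $[0,1]$ gives the move.
\end{proof}

\subsection{The realization theorem}
We will carry a point along a path by contracting a ball around the path,
dealing with the pieces of the path one after another in the same way, and
then undoing the contraction. Each contraction is made strong enough to
compensate for the number of pieces.

\begin{theorem}
\label{thm:modulus}
Let $n\ge1$, let $\omega$ be a modulus with
$\int_0^1dr/\omega(r)<\infty$, and let $X\subset\R^n$ be a Peano continuum.
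Then $X$ is a funnel section of a field on $\R^n$ whose modulus is a constant
multiple of~$\omega$.
\end{theorem}

\begin{proof}
Let $\gamma\colon[0,1]\to\R^n$ be a path with image $X$, and put
$p=\gamma(0)$.

\medskip
\noindent\textbf{Step 1: Nested balls.}

Choose $r_0>2\operatorname{diam}X$, and put $r_k=5^{-k}r_0$. Choose integers
$1=M_0<M_1<\cdots$, each dividing the next, such that $\gamma$ maps every
interval of length $1/M_k$ to a set of diameter at most $r_k/2$. An
{\em interval of level $k$} is an interval
$I=[a_I,b_I]=[j/M_k,(j+1)/M_k]\subset[0,1]$ with $j$ an integer. Its
{\em children} are the intervals of level $k+1$ which it contains. Let $B_I$
be the ball of radius $r_k$ about $\gamma(a_I)$. Then
$\gamma(I)\subset B_I$, and $2B_{I'}\subset B_I$ for each child $I'$
of~$I$.

Choose $\lambda_0,\lambda_1,\ldots\in(0,1)$ so small that the numbers
$\rho_k=\lambda_0\cdots\lambda_{k-1}r_k$ satisfy
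\begin{equation}
\label{eq:small}
M_k\,\Omega(\rho_k)\le4^{-k}\qquad\text{and}\qquad M_k\,\rho_k\le4^{-k}
\qquad\text{for all }k\ge1 .
\end{equation}
We define diffeomorphisms $\Phi_I$ inductively, in such a way that if $I$
has level $k$ then $\Phi_I$ acts on $2B_I$ as a homothety of ratio
$\rho_k/r_k$. Start with $\Phi_{[0,1]}=\mathrm{id}$. Given $\Phi_I$, let
$\varphi_I$ be the move provided by Lemma~\ref{lem:squeeze} for the ball
$\hB_I=\Phi_I(B_I)$, of radius $\rho_k$, and the ratio $\lambda_k$. Put
$\Phi_{I'}=\varphi_I\circ\Phi_I$ for each child $I'$ of $I$. Since
$2B_{I'}\subset B_I$, the inductive hypothesis is preserved, and
$2\hB_{I'}\subset\hB_I$.

\medskip
\noindent\textbf{Step 2: The field.}

We assign to each interval $I$ of level $k$ a closed time interval $T_I$ of
length $2^{-k}/M_k$, starting with $T_{[0,1]}=[0,1]$. The middle half of
$T_I$ is divided equally among the children of $I$, in their natural order.
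Using Lemma~\ref{lem:run}, run $\varphi_I$ during the first quarter of
$T_I$, and $\varphi_I^{-1}$ during the last quarter. Doing this for all
intervals of level $k$ defines a smooth field $f_k$, supported in
$2B_{[0,1]}$, with
\[
\|f_k(t,\cdot)\|_\omega\le C\,2^kM_k\,\Omega(\rho_k)=O(2^{-k}).
\]
By~(\ref{eq:norms}) the series $f=\sum_kf_k$ converges uniformly. Its sum is
a field whose modulus is a multiple of~$\omega$.

Fix $k\ge1$, and let $\Psi_t$ be the flow of the smooth field
$g_k=f_0+\dots+f_{k-1}$. Outside the time intervals $T_I$ of level $k$ we
have $f=g_k$. During such an interval, $g_k=0$ and $f$ is supported in
$2\hB_I$. By downward induction on the level, the flow of $g_k$ across any
$T_I$ of level at most $k$ is the identity, since the two outer quarters
cancel. Consequently
\begin{equation}
\label{eq:frame}
\Psi_1=\mathrm{id},\qquad\text{and}\qquad\Psi_t=\Phi_I\ \text{ if $t\in T_I$
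and $I$ has level $k$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: $F(f,p)\subset X$.}

Let $x\in\cS(f,p)$, and put $y(t)=\Psi_t^{-1}(x(t))$, so that $y(0)=p$ and
$y(1)=x(1)$. The path $y$ is locally constant outside the intervals $T_I$ of
level $k$. If $x$ is outside $2\hB_I$ at some time in such an interval, then
it is constant throughout the interval. So, by~(\ref{eq:frame}), during
$T_I$ the path $y$ is either constant or contained in $2B_I$. It follows
that $x(1)$ is within $2r_k$ of $X$. Since $k$ is arbitrary, $x(1)\in X$.

\medskip
\noindent\textbf{Step 4: $X\subset F(f,p)$.}

Fix $s\in[0,1]$, and write $\gamma_s(\tau)=\gamma(\min(\tau,s))$. Define a
path $x_k$ as follows. During each $T_I$ of level $k$, it moves linearly
from $\Phi_I(\gamma_s(a_I))$ to $\Phi_I(\gamma_s(b_I))$. At all other times
it follows the flow of $g_k$. By~(\ref{eq:frame}) these pieces fit together
continuously, and $x_k(0)=p$ and $x_k(1)=\gamma(s)$.

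The points $\gamma_s(a_I)$ and $\gamma_s(b_I)$ either coincide or both lie in
$\gamma(I)$, so each linear piece has length at most $\rho_k$. Hence
\[
x_k(t)=p+\int_0^tg_k(\tau,x_k(\tau))\,d\tau+e_k(t),
\qquad\text{where }\ |e_k|\le M_k\rho_k\le4^{-k}.
\]
The paths $x_k-e_k$ are uniformly Lipschitz, so a subsequence of the $x_k$
converges uniformly to a path $x$. Since $g_k\to f$ uniformly,
$x\in\cS(f,p)$, and $x(1)=\gamma(s)$ as required.
\end{proof}

\begin{remark}
By Osgood's theorem the hypothesis on $\omega$ cannot be weakened. It is
satisfied when $\omega(r)=r\log^2(1/r)$ for small $r$, in which case the
field is H\"older continuous in the space variables with every exponent less
than one. In particular, all of the curves excluded in
Section~\ref{sec:plane} are funnel sections of such fields.
\end{remark}

\section{Questions raised by the constructions}
\label{sec:questions}

\begin{enumerate}[a)]
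\item Is every Peano continuum in $\R^3$ a funnel section of a divergence
free field on $\R^3$? Lemma~\ref{lem:divfree} holds in this dimension, but
the general position argument of Theorem~\ref{thm:high} does not, since the
approximating arcs may have to acquire knots. Theorem~\ref{thm:modulus}
shows that knotting alone is no obstruction.
\item Can the fields of Theorem~\ref{th:high-dummy-removed} be chosen H\"older
continuous in the space variables, or with any modulus which fails Osgood's
condition?
\item Which arcs and Jordan curves are funnel sections of planar Hamiltonian
fields? Is every rectifiable one? Theorem~\ref{thm:winding} measures winding
about one point at a time, and the braiding of a curve about several points
may give further restrictions.
\end{enumerate}

\end{document}
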